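\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\VV}{\mathbb V}
\newcommand{\CC}{\mathbb C}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\ka}{{\boldsymbol\kappa}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The classification of Rankin-Cohen brackets\\ on tube-type domains}
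\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a tube-type domain of rank $r$, two scalar holomorphic representations with generic parameters $\lambda,\mu$ have one Rankin-Cohen bracket for each partition $\bk$ of length at most $r$. For every $\bk$ and every $(\lambda,\mu)\in\CC^2$, we determine all covariant bi-differential operators with the same target as this bracket. They form a space of dimension $\omega+1$, where $\omega$ is read off the Young diagram of $\bk$. The derivatives of order $\omega$ of the bracket with respect to $(\lambda,\mu)$ are a basis. We also determine the parameters for which other targets occur.
\end{abstract}

{2020 MSC. Primary 22E46; Secondary 17C20, 32M15}

\section*{Introduction}

Let $\pi_\lambda$, $\lambda\in\CC$, be the scalar holomorphic representations attached to a tube-type domain of rank $r$ and characteristic number $d$. For large $\lambda,\mu$, the components of $\pi_\lambda\otimes\pi_\mu$ are indexed by partitions $\bk=(k_1,\dots,k_r)$. L.~Peng and G.~Zhang \cite{pz} wrote the projections as bi-differential operators, the \emph{Rankin-Cohen brackets}. The target is scalar when $\bk=(k,\dots,k)$. In that case J.-L.~Clerc \cite{c2}, continuing \cite{bck}, expressed the bracket by a Rodrigues formula and proved its covariance for all complex $\lambda,\mu$. For general $\bk$, R.~Nakahama \cite[Section 8]{n} computed the norms of the brackets and studied their poles.

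At special parameters the bracket vanishes, and there can be several independent covariant operators. T.~Kobayashi and M.~Pevzner \cite[II, Section 9]{kp} classified them in rank one, where the dimension is $1$ or $2$. In rank two, scalar targets are treated in Clerc's work on conformally invariant trilinear forms \cite{c1}, where dimension $3$ appears and derivatives in the parameters are used to produce bases. In higher rank, Nakahama \cite[Section 8]{n} showed that the dimension can exceed one. To our knowledge its value was not known.

This paper gives the dimension and a basis for all tube-type domains, all $\bk$ and all $\lambda,\mu$. Call the box $(i,l)$ of a Young diagram (row $i$, column $l$) \emph{$\lambda$-critical} if $\lambda+l-1-\frac d2(i-1)=0$. Call two boxes $(i,l)$ and $(j,m)$ of $\bk$ \emph{compatible} if
\begin{equation}\label{compat}
k_h+k_{i+j+1-h}\ \geq\ l+m\qquad\text{for }1\leq h\leq\min(i,j),
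\end{equation}
with $k_h=0$ for $h>r$. Let $\omega=\omega(\lambda,\mu;\bk)$ be the number of $\lambda$-critical boxes of $\bk$ that are not compatible with the lowest $\mu$-critical box of $\bk$. If $\bk$ has no $\mu$-critical box, put $\omega=0$. The main result (Theorem \ref{main}) is that the covariant operators form a space of dimension $\omega+1$, that the bracket vanishes at $(\lambda,\mu)$ to order exactly $\omega$, and that its derivatives of order $\omega$ are a basis. The largest dimension is $r+1$ for even $d$ and $\lceil r/2\rceil+1$ for odd $d$.

The composition series of Faraut and Kor\'anyi \cite{fk0} turns the problem into one about tensor products of invariant ideals of a polynomial ring. The main work is a multiplicity one theorem for these products (Theorem \ref{ideals}). The reduction also shows exactly when targets absent from the generic decomposition occur (Theorem \ref{other}). We do not list those additional targets.

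\bigskip
\centerline{\bf CONTENTS}
\medskip

{\bf 1. Geometric and algebraic background}

\hskip 1cm 1.1 Euclidean Jordan algebra

\hskip 1cm 1.2 Polynomials and partitions

\hskip 1cm 1.3 The holomorphic representations
\smallskip

{\bf 2. Covariant operators and invariant ideals}

\hskip 1cm 2.1 Definition of the brackets

\hskip 1cm 2.2 Reduction to a tensor product of ideals
\smallskip

{\bf 3. The tensor product of two rectangular ideals}

\hskip 1cm 3.1 The lowest degree

\hskip 1cm 3.2 The constituents foreign to $\cP$

\hskip 1cm 3.3 The multiplicity one property
\smallskip

{\bf 4. The classification}

\hskip 1cm 4.1 Dimension and basis

\hskip 1cm 4.2 Other targets and further investigations

\section{Geometric and algebraic background}

\subsection{Euclidean Jordan algebra}

Standard facts in this section are taken from \cite{fk}. Let $V$ be a simple Euclidean Jordan algebra of dimension $n$, rank $r$ and characteristic number $d$ (put $d=1$ if $r=1$). Write $\VV$ for its complexification, $e$ for its unit, $\Omega$ for its cone, $L_x$ for multiplication by $x$, and $P$ for the quadratic representation. Put $(x,y)=\tr(xy)$. Fix a Jordan frame $c_1,\dots,c_r$ with Peirce spaces $V_{ij}$, and an orthonormal basis $(e_\alpha)$ of $V$ adapted to these spaces.

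Let $L$ be the neutral component of the linear automorphism group of $\Omega$, and let $K$ be the stabilizer of $e$ in $L$. Their complexified Lie algebras are $\fl$ and $\fk$. Every $X\in\fl$ is the sum of $L_{Xe}$ and a derivation, that is, an element of $\fk$.

For $u\in V_{ij}$ with $i<j$, put $D_u=2[L_u,L_{c_i}]$. The Peirce rules give
\begin{equation}\label{peirce}
D_uc_i=-D_uc_j=\tfrac12u,\qquad
D_uv=\begin{cases}\frac12(u,v)(c_j-c_i)&v\in V_{ij},\\ uv&v\in V_{ih},\\ -uv&v\in V_{jh},\end{cases}
\end{equation}
for $h\neq i,j$, and $D_u$ kills the other Peirce spaces. In the last two cases, $v(vu)=\frac18(v,v)u$. Put $D_{c_i}=0$ and extend $u\mapsto D_u$ linearly. The operators $L_v+D_v$, $v\in V$, form the Lie algebra of the triangular subgroup of $L$, which is transitive on $\Omega$.

On an $L$-module, $\rho(X)$ denotes minus the derived action, so that $\rho(X)f(z)=f'(z)Xz$ on functions. A vector has \emph{weight} $\bw=\sum w_i\eps_i$ if $\rho(L_{c_i})$ multiplies it by $w_i$. The weights of $\fl$ are $0$ and the $(\eps_i-\eps_j)/2$. Those with $i<j$ are taken positive, and they correspond to the $L_u+D_u$ with $u\in V_{ij}$. Recall that for $W$ irreducible, the highest weight of a constituent of $E\otimes W$ is the highest weight of $W$ plus a weight of $E$.

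\subsection{Polynomials and partitions}

Let $\cP$ be the ring of polynomials on $\VV$. Identify $v\in\VV$ with the linear form $(z,v)$, so that $V_{ij}$ has weight $(\eps_i+\eps_j)/2$. From now on, a product of $v$ and a polynomial is taken in $\cP$. All partitions have at most $r$ parts and are identified with their Young diagrams.

There is a decomposition $\cP=\bigoplus\cP_\bm$ over partitions into inequivalent irreducible $L$-modules \cite[Chapter XI]{fk}. Write $\pr_\bm$ for the projections. The highest weight space of $\cP_\bm$ has weight $\bm$ and is spanned by the product of principal minors $\Delta_\bm$. The $K$-average $\varphi_\bm$ of $\Delta_\bm$ has a nonzero component along $\Delta_\bm$. For $N\geq m_1$, the dual of $\cP_\bm$ is $\cP_{(N-m_r,\dots,N-m_1)}$, twisted by the dual of $\CC\det^N$.

Let $\square$ run over the boxes that can be added to $\bm$. Each $\cP_{\bm+\square}$ occurs once in $\VV\otimes\cP_\bm$, no other $\cP_\bn$ occurs, and
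\begin{equation}\label{pieri}
\VV\cdot\cP_\bm=\bigoplus_\square\cP_{\bm+\square}\ .
\end{equation}
The first two assertions follow from the weights of $\VV$. All terms are present in \eqref{pieri} because the $\varphi_\bm$ are Jack polynomials, whose Pieri coefficients are positive \cite[Theorem 6.1]{s}. Hence the ideal generated by $\cP_\bm$ is $I_\bm=\bigoplus_{\bn\supset\bm}\cP_\bn$.

Since $\VV\otimes\Delta_\bm$ generates $\VV\otimes\cP_\bm$ under the lowering operators, \eqref{pieri} also gives
\begin{equation}\label{top}
\pr_{\bm+\eps_h}(c_h\Delta_\bm)\in\CC^\times\Delta_{\bm+\eps_h}\quad\text{whenever $\bm+\eps_h$ is a partition.}
\end{equation}

For a box $\square=(i,l)$, put
\[\gamma(\square)=l-1-\tfrac d2(i-1),\qquad (\lambda)_\bm=\prod_{\square\in\bm}\big(\lambda+\gamma(\square)\big)\ .\]
The operator $\frac12(P(z)\partial,\partial)$ acts on $\cP_\bm$ by $\sum_{\square\in\bm}\gamma(\square)$, by the formula for the eigenvalues of the Laplace-Beltrami operator of $\Omega$ \cite[Section VI.4]{fk}. Its commutator with multiplication by $v$ is $\delta_vf(z)=f'(z)P(z)v$. Therefore
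\begin{equation}\label{content}
\delta_vf=\sum_\square\gamma(\square)\pr_{\bm+\square}(vf),\qquad f\in\cP_\bm\ .
\end{equation}

\subsection{The holomorphic representations}

Let $T_\Omega=V+i\Omega$, and let $\widetilde G$ be the universal covering of the neutral component of its group of holomorphic automorphisms. Let $(\tau,W)$ be an irreducible finite-dimensional holomorphic representation of the universal covering of $L_\CC$. For $\nu\in\CC$, the group $\widetilde G$ acts on holomorphic functions $F:T_\Omega\to W$ by
\[\pi_{\nu,W}(g^{-1})F(z)=\big(\operatorname{Det}g'(z)\big)^{\frac{r\nu}{2n}}\,\tau\big(g'(z)\big)^{-1}F(gz)\ .\]
For trivial $W$ this is $\pi_\nu$. For $W=\cP_{(k^r)}=\CC\det^k$ it is $\pi_{\nu+2k}$.

Let $\cB(\lambda,\mu;W)$ be the space of holomorphic bi-differential operators intertwining $\pi_\lambda\otimes\pi_\mu$ with $\pi_{\lambda+\mu,W}$. Taking $\nu=\lambda+\mu$ is no restriction, since $W$ can be twisted by characters. By the localness theorem \cite[I]{kp}, every continuous intertwining operator between these representations is bi-differential.

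\section{Covariant operators and invariant ideals}

\subsection{Definition of the brackets}

Write the Taylor series of a holomorphic function as $F(z+u)=\sum_\bm F_{z,\bm}(u)$, with $F_{z,\bm}\in\cP_\bm$.

\begin{definition}
The \emph{Rankin-Cohen bracket of type $\bk$} is the $\cP_\bk$-valued operator
\begin{equation}\label{bracket}
B^\bk_{\lambda,\mu}(F,G)(z)=\sum_{\bm,\bn\subset\bk}(-1)^{|\bn|}\,\frac{(\lambda)_\bk(\mu)_\bk}{(\lambda)_\bm(\mu)_\bn}\,\pr_\bk\big(F_{z,\bm}\,G_{z,\bn}\big)\ .
\end{equation}
\end{definition}

It is polynomial in $(\lambda,\mu)$. Up to normalization, these are the operators of \cite{pz,n}. Their covariance will be recovered in Theorem \ref{main}.

\subsection{Reduction to a tensor product of ideals}

Put $(\eta,\zeta)=(1,d/2)$ if $d$ is even and $(\eta,\zeta)=(2,d)$ if $d$ is odd. The $\lambda$-critical boxes in rows $1,\dots,r$, listed from the top, form a finite arithmetic progression with step $(\eta,\zeta)$, possibly empty. Let $o_\lambda(\bm)$ be the number of them that lie in $\bm$. Let $(\lambda)'_\bm$ be the product of the nonzero factors of $(\lambda)_\bm$. Put
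\[I^\lambda_s=\bigoplus_{o_\lambda(\bm)\geq s}\cP_\bm,\qquad J^\lambda_s=I^\lambda_s/I^\lambda_{s+1}\simeq\bigoplus_{o_\lambda(\bm)=s}\cP_\bm\ .\]
Thus $I_0^\lambda=\cP$. If the $s$-th critical box is $(i,l)$, then $I^\lambda_s$ is the ideal $I_{(l^i)}$ of a rectangle. This is the filtration of \cite{fk0}.

To $\psi\in\Hom_\fl(J^\lambda_s\otimes_\cP J^\mu_t,W)$ attach the operator
\begin{equation}\label{Bpsi}
B_\psi(F,G)(z)=\sum_{o_\lambda(\bm)=s,\ o_\mu(\bn)=t}\frac{(-1)^{|\bn|}}{(\lambda)'_\bm(\mu)'_\bn}\,\psi(F_{z,\bm}\otimes G_{z,\bn})\ .
\end{equation}
The sum is finite, because the centre of $\fl$ forces $\psi$ to live in a single degree.

\begin{proposition}\label{reduction}
The map $\psi\mapsto B_\psi$ induces an isomorphism
\[\bigoplus_{s,t\geq0}\Hom_\fl\big(J^\lambda_s\otimes_\cP J^\mu_t,W\big)\simeq\cB(\lambda,\mu;W)\ .\]
\end{proposition}

\begin{proof}
The first step is the usual passage to jets, as in \cite[I]{kp}. An operator commuting with translations has constant coefficients. It therefore has the form $B(F,G)(z)=\phi(F(z+\cdot),G(z+\cdot))$, with $\phi:\cP\otimes\cP\to W$. The complexified Lie algebra of $\widetilde G$ is spanned by the vector fields $u$, $Xz$ and $P(z)v$. It acts by operators with polynomial coefficients and is stable under translations, so covariance may be tested at $z=0$.

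The fields $Xz$ require $\phi$ to be $\fl$-equivariant. Up to sign, the field $P(z)v$ acts in $\pi_\lambda$ by $\delta_v+\lambda v$, and in the target by an operator whose coefficients vanish at $0$. So the remaining condition is
\begin{equation}\label{cov}
\phi\big((\delta_v+\lambda v)f,g\big)+\phi\big(f,(\delta_v+\mu v)g\big)=0\ .
\end{equation}

Let $\Gamma_\lambda$ act on $\cP_\bm$ by $(\lambda)'_\bm$. By \eqref{content}, for $f\in\cP_\bm$,
\[\Gamma_\lambda^{-1}(\delta_v+\lambda v)\Gamma_\lambda f=\sum_{\square\text{ not $\lambda$-critical}}\pr_{\bm+\square}(vf)\ .\]
The right-hand side is the product $vf$ in the $\cP$-module $\bigoplus_sJ_s^\lambda$. Put $\psi(f,g)=\phi(\Gamma_\lambda f,\Gamma_\mu\check g)$, where $\check g(z)=g(-z)$. Then \eqref{cov} becomes $\psi(vf,g)=\psi(f,vg)$ on $\bigoplus_sJ^\lambda_s\times\bigoplus_tJ^\mu_t$.
\end{proof}

\section{The tensor product of two rectangular ideals}

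In this section $R=(l^a)$ and $R'=(m^b)$ are nonempty rectangles with $a\leq b\leq r$, and
\[T=I_R\otimes_\cP I_{R'}\ .\]
This is a graded $\cP$-module with a compatible action of $L$. It is generated by its piece of lowest degree $T_0=\cP_R\otimes\cP_{R'}$.

\subsection{The lowest degree}

For $h\leq a$, put $h^*=a+b+1-h$. Let $\cK$ be the set of partitions $\ka\supset R\cup R'$ such that
\begin{equation}\label{K}
\kappa_h+\kappa_{h^*}=l+m\ \ (h\leq a),\quad \kappa_h=m\ \ (a<h\leq b),\quad\kappa_h=0\ \ (h>a+b).
\end{equation}
This is the set given by the Littlewood-Richardson rule for two rectangles. The next lemma is an open orbit argument of the kind used in \cite{l}.

\begin{lemma}\label{lowest}
The module $\cP_\ka$ occurs at most once in $T_0$, and only if $\ka\in\cK$.
\end{lemma}

\begin{proof}
If $\cP_\ka$ occurs, then $\ka-R$ and $\ka-R'$ are weights of $\cP$, hence have nonnegative entries. So $\ka\supset R\cup R'$, and similarly $\kappa_1\leq l+m$. Duality replaces $R$, $R'$, $\kappa_h$ by $(l^{r-a})$, $(m^{r-b})$, $l+m-\kappa_{r+1-h}$, and it preserves the conditions \eqref{K}. We may therefore assume $a+b\leq r$. (What follows also applies to an empty rectangle.)

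For $h\leq a$, choose $u_h\in V_{hh^*}$ with $u_h^2=c_h+c_{h^*}$. Put
\[c'=\sum_{h\leq a}\tfrac12(c_h+c_{h^*}+u_h),\qquad c''=c_1+\dots+c_{a+b}-c'\ .\]
These are orthogonal idempotents of ranks $a$ and $b$. Let $f\in\cP_R$ be the $l$-th power of the principal minor attached to $c'$, and let $g\in\cP_{R'}$ be the $m$-th power of the one attached to $c''$.

The line $\CC f$ is stable under the subalgebra $\fq'\subset\fl$ on which $\rho(L_{c'})$ has nonnegative eigenvalues. The line $\CC g$ is stable under the analogous $\fq''$. No root is negative on both $L_{c'}$ and $L_{c''}$, so $\fl=\fq'+\fq''$. Hence $U(\fq')g=\cP_{R'}$, and $f\otimes g$ generates $T_0$.

Let $\fq=\fq'\cap\fq''$, and let $\mathfrak p^-$ be the sum of the weight spaces of $\fl$ with weight $\leq0$. We claim that $\fl=\mathfrak p^-+\fq$. Let $X$ have weight $(\eps_i-\eps_j)/2$ with $i<j$. If $j>a+b$, or if $a<i<j\leq b$, then $X\in\fq$. Otherwise consider the Peirce reflection $\sigma=P(e-2c')$, which exchanges $c_h$ with $c_{h^*}$ and fixes the other members of the frame. Then $\sigma X\sigma^{-1}\in\mathfrak p^-$. Moreover $X+\sigma X\sigma^{-1}$ commutes with $L_{c'}$ and $L_{c'+c''}$, so it lies in $\fq$. The claim follows, and so $T_0=U(\mathfrak p^-)(f\otimes g)$.

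An equivariant map $T_0\to\cP_\ka$ is determined by its coefficient along $\Delta_\ka$. This linear form is an eigenvector of $\mathfrak p^-$, so it is determined by its value at $f\otimes g$. Hence the multiplicity is at most one. Finally, $f\otimes g$ is an eigenvector of $\rho(L_{c_h+c_{h^*}})$ for $h\leq a$, of $\rho(L_{c_h})$ for $a<h\leq b$, and of $\rho(L_{c_h})$ for $h>a+b$. The eigenvalues are $l+m$, $m$ and $0$, which gives \eqref{K}.
\end{proof}

Call two elements of $\cK$ \emph{neighbours} if one is obtained from the other by moving a box from some row $h\leq a$ to the row $h^*$.

\begin{lemma}\label{connected}
The set $\{\ka\in\cK:\ka\subset\bk\}$ is connected under the neighbour relation. It is nonempty if and only if $(a,l)$ and $(b,m)$ are compatible boxes of $\bk$. The set $\cK$ is itself connected.
\end{lemma}

\begin{proof}
We may assume $R,R'\subset\bk$. An element of the set is determined by the partition $(\kappa_{b+1},\dots,\kappa_{a+b})$, which is subject only to
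\[\max(0,l+m-k_h)\leq\kappa_{h^*}\leq\min(l,m,k_{h^*})\ .\]
Both bounds are nonincreasing in $h^*$. They thus define an interval in the lattice of partitions, and such an interval is connected. Since $k_h\geq\max(l,m)$ for $h\leq a$, it is nonempty exactly when \eqref{compat} holds. For the last assertion take $\bk=((l+m)^r)$.
\end{proof}

\subsection{The constituents foreign to $\cP$}

Let $T'$ be the sum of the irreducible $L$-submodules of $T$ that are not isomorphic to any $\cP_\bm$. We show that $T'$ is a $\cP$-submodule.

Fix an equivariant map $\phi:T\to\cP_\bk$. To $\xi\in T$ attach the polynomial vector field $\theta_\xi$ on $\VV$ defined by $(\theta_\xi(z),v)=\phi(v\xi)(z)$. Equivariance gives
\begin{equation}\label{theta}
\theta_{\rho(X)\xi}(z)=\theta_\xi'(z)Xz-X\theta_\xi(z),\qquad X\in\fl\ .
\end{equation}

\begin{lemma}\label{curl}
For all $\xi\in T$ and $D\in\fk$, one has $\Tr(\theta_\xi'(e)D)=0$.
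\end{lemma}

\begin{proof}
Let $\ell:V\to\fl$ be a linear map with $\ell(v)e=Dv$, and put
\[\cR_\ell=\sum_\alpha e_\alpha\,\rho(\ell(e_\alpha))\ .\]
On $\cP$, this operator is differentiation along the vector field $\ell(z)z$. Since the tensor product is taken over $\cP$, it acts on $T$ by $\cR_\ell(f\otimes g)=\cR_\ell f\otimes g+f\otimes\cR_\ell g$. By \eqref{theta},
\begin{equation}\label{R}
\phi(\cR_\ell\xi)(e)=\Tr(\theta'_\xi(e)D)-\sum_\alpha\big(\ell(e_\alpha)x,e_\alpha\big),\qquad x=\theta_\xi(e)\ .
\end{equation}

Suppose that $\ell(z)z=0$ identically. Then $\cR_\ell=0$ on $T$. Also $\ell(v)x=-\ell(x)v$, so the sum in \eqref{R} is $-\Tr\ell(x)=-\frac nr\tr(Dx)=0$. The lemma follows whenever such an $\ell$ exists, and this covers two cases.

\smallskip
$i)$ $V=\Herm(r,\mathbb F)$ with $\mathbb F=\mathbb R,\CC,\mathbb H$. The algebra $\fk$ is spanned by the maps $Dv=vA-Av$ with $A$ skew-Hermitian. Take $\ell(v)z=vAz-zAv$.

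$ii)$ $r=2$. Take $\ell(v)=L_{Dv}-\frac12\tr(v)D$. Then $2\ell(z)z=D(z^2-\tr(z)z)=0$, since $z^2-\tr(z)z$ is a multiple of $e$.

\smallskip
There remains $V=\Herm(3,\mathbb O)$, for which we use the classical description of $\fl$ and $K=F_4$ (see \cite{b}). For a traceless octonionic matrix $M$, the map $z\mapsto Mz+zM^*$ belongs to $\fl$. The group $G_2\subset K$ acts on the entries. Its fixed vectors in $V$ are the real matrices, and its fixed vectors in $\fk$ are spanned by the maps $D^Av=vA-Av$ with $A$ real and skew-symmetric. For such $A$ put
\[\ell_A(v)z=Mz+zM^*,\qquad M=vA-\tfrac13\tr(vA)\,1\ .\]
The octonion $\tr(vA)$ is imaginary, so $\ell_A(v)e=D^Av$.

The operator $\ell_A(z)$ is the sum of $L_{D^Az}$ and a derivation. Hence $\ell_A(z)z$ is orthogonal to all powers of $z$, and $\cR_{\ell_A}$ kills the $K$-invariant polynomials. A substitution $z\mapsto gzg^t$ with $g\in GL(3,\mathbb R)$ carries the field $\ell_A(z)z$ to the field of the same form attached to $(g^t)^{-1}Ag^{-1}$. So every $\cR_{\ell_A}$ kills $\varphi_\bn\circ P(y)$ for all real matrices $y\in\Omega$. It also kills $\Delta_R$, which lies in the span of the $\varphi_R\circ P(y)$ with $y$ diagonal.

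Now let $\xi=\Delta_R\otimes(\varphi_\bn\circ P(y))$, with $\bn\supset R'$ and $y\in\Omega$ real. Then $\cR_{\ell_A}\xi=0$. The vector $\xi$ is fixed by $G_2$, so $x$ is a symmetric matrix with scalar entries. The sum in \eqref{R} is an $SO(3)$-invariant pairing between the skew-symmetric matrix $A$ and the symmetric matrix $x$, so it vanishes. Thus the $G_2$-invariant linear form $D\mapsto\Tr(\theta_\xi'(e)D)$ vanishes on the $G_2$-fixed vectors of $\fk$. It is therefore zero. The same then holds for all $K$-translates of $\xi$.

It remains to see that these translates span $T$. The stabilizer of $c_1+\dots+c_a$ in $K$ fixes $\Delta_R$, and it moves any $y\in\Omega$ to a real matrix. For $a=3$ this is the spectral theorem. For $a=1,2$, the stabilizer $Spin(9)$ diagonalizes a $2\times2$ block, and then $Spin(8)$ makes the two remaining off-diagonal entries real, being transitive on $S^7\times S^7$. The $\varphi_\bn\circ P(y)$ with $y\in\Omega$ span $\cP_\bn$, and the $K$-translates of $\Delta_R$ span $\cP_R$. Since $\cP_R\otimes I_{R'}$ maps onto $T$, the proof is complete.
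\end{proof}

\begin{proposition}\label{foreign}
$\VV\cdot T'\subset T'$.
\end{proposition}

\begin{proof}
Let $W\subset T$ be irreducible, and suppose $\phi(\VV\cdot W)\neq0$ for some $\phi:T\to\cP_\bk$. We must show that $W$ is isomorphic to some $\cP_\bm$. The map $\xi\mapsto\theta_\xi$ embeds $W$ in $\VV^*\otimes\cP_\bk$. So $W$ has highest weight $\bw=\bk-(\eps_i+\eps_j)/2$ for some $i\leq j$. If $i=j$, then $\bw$ is dominant with nonnegative entries, and $W\simeq\cP_{\bk-\eps_i}$ because $V_{ii}$ is a line.

Suppose $i<j$. Let $\xi$ be a highest weight vector of $W$, and put $\theta=\theta_\xi$ and $x=\theta(e)$. By \eqref{theta}, $\theta$ is an eigenvector of the triangular subgroup. Hence $x\neq0$ and
\[\theta'(e)v=\bw(v)x+(L_v+D_v)x,\qquad\text{where }\ \bw(v)=\sum_hw_h(v,c_h)\ .\]
The Peirce reflection $\exp(2\pi\sqrt{-1}\,L_{c_h})$ fixes $e$, so it multiplies $x$ by $(-1)^{2w_h}$. Thus $x\in V_{ij}\otimes\CC$.

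Let $u\in V_{ij}$. As $L_x$ is symmetric and the derivations are skew-symmetric,
\[\Tr(\theta'(e)D_u)=\bw(D_ux)-\Big(x,\sum_\alpha D_{D_ue_\alpha}e_\alpha\Big)\ .\]
By \eqref{peirce}, the first term is $-\frac12(k_i-k_j)(u,x)$. In the sum, $c_i$ and $c_j$ each contribute $u/4$. For $h\neq i,j$, the space $V_{ih}$ contributes $\frac d8\operatorname{sgn}(j-h)\,u$ and the space $V_{jh}$ contributes $\frac d8\operatorname{sgn}(h-i)\,u$. The other basis vectors contribute nothing. Therefore
\[\Tr(\theta'(e)D_u)=-\tfrac12\Big(k_i-k_j+1+\tfrac d2(j-i-1)\Big)(u,x)\ .\]
The factor in parentheses is positive, so this is nonzero for some $u$. This contradicts Lemma \ref{curl}.
\end{proof}

\subsection{The multiplicity one property}

By Proposition \ref{foreign}, the quotient $T/T'=\bigoplus_\bm E_\bm\otimes\cP_\bm$ is a $\cP$-module. Here $E_\bm$ is the multiplicity space of $\cP_\bm$ in $T$. By \eqref{pieri}, there are linear maps $\iota_\square:E_\bm\to E_{\bm+\square}$ such that
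\[v\cdot(x\otimes f)=\sum_\square\iota_\square x\otimes\pr_{\bm+\square}(vf)\ .\]
Multiplication $T\to\cP$ induces linear forms $\varpi:E_\bm\to\CC$, and $\varpi\circ\iota_\square=\varpi$.

\begin{lemma}\label{square}
For $\bm\subset\bk$, the composite map $E_\bm\to E_\bk$ does not depend on the order in which the boxes are added.
\end{lemma}

\begin{proof}
It suffices to treat two boxes $\square,\square'$ that can both be added to $\bm$, in rows $i<j$, with $\bk=\bm+\square+\square'$. The weight $\bm+\eps_i$ is higher than $\bm+\eps_j$, so $\pr_{\bm+\square'}(c_i\Delta_\bm)=0$. Comparing the $\bk$-components of $c_jc_i(x\otimes\Delta_\bm)$ and $c_ic_j(x\otimes\Delta_\bm)$ then gives
\[(\iota_\square\iota_{\square'}x-\iota_{\square'}\iota_\square x)\otimes\pr_\bk\big(c_i\pr_{\bm+\square'}(c_j\Delta_\bm)\big)=0\ .\]
The second factor is nonzero by \eqref{top}.
\end{proof}

The next proof compares three Casimir-type operators on a product of two rectangular representations. This device is familiar from the two-boundary centralizer algebras of \cite{d}.

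\begin{lemma}\label{onto}
Let $\ka,\ka'\in\cK$ be neighbours, and let $\bn=\ka\cup\ka'$. Then $E_\ka\to E_\bn$ and $E_{\ka'}\to E_\bn$ are both surjective.
\end{lemma}

\begin{proof}
Put $\Lambda(x,v)=L_{xv}+[L_x,L_v]\in\fl$, so that $\Lambda(z,v)z=P(z)v$. For an $L$-module $W$, define an equivariant endomorphism of $\VV\otimes W$ by
\[Z_W(v\otimes w)=\sum_\alpha e_\alpha\otimes\rho(\Lambda(e_\alpha,v))w\ .\]
For $W=\cP_\bm$, following $Z_W$ by multiplication gives $v\otimes f\mapsto\delta_vf$. By \eqref{content}, $Z_W$ acts by $\gamma(\square)$ on the copy of $\cP_{\bm+\square}$. It also preserves the kernel of multiplication, which is the sum of the other isotypic components.

Let $U=\VV\otimes\cP_R\otimes\cP_{R'}$. On $U$ we have $Z_{T_0}=Z'+Z''$, where $Z'$ comes from $\cP_R$ and $Z''$ from $\cP_{R'}$. Let $U',U''\subset U$ be the kernels of multiplying $\VV$ into $\cP_R$ and into $\cP_{R'}$ respectively. The piece of $T$ of the next degree after $T_0$ is $U/(U'+U'')$. The eigenvalues of $Z'$ on $U/U'$ lie in $\{l,-\frac d2a\}$, and those of $Z''$ on $U/U''$ lie in $\{m,-\frac d2b\}$.

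Suppose that $E_{\ka'}\to E_\bn$ is not surjective; the roles of $\ka$ and $\ka'$ are symmetric. Then there is a nonzero equivariant map $\phi:U\to\cP_\bn$ that kills $U'+U''$ and $\VV\otimes\cP_{\ka'}$. (The module $\cP_{\ka'}$ is read as $0$ if it does not occur in $T_0$.) The only elements of $\cK$ contained in $\bn$ are $\ka$ and $\ka'$. By Lemma \ref{lowest} and Proposition \ref{foreign}, $\phi$ is therefore supported on $\VV\otimes\cP_\ka$. So $\phi\,(Z'+Z'')=\gamma\phi$, where $\gamma=\gamma(\square)$ and $\bn=\ka+\square$.

The map $\phi Z'$ kills $U'$. It equals $\gamma\phi-\phi Z''$, so it kills $U''$ as well. By Proposition \ref{foreign} again, it is supported on $\VV\otimes(\cP_\ka\oplus\cP_{\ka'})$. Now $Z'$ maps $\VV\otimes\cP_{\ka'}$ into $\VV\otimes W$, where $W\subset T_0$ is a quotient of $\fl\otimes\cP_{\ka'}$. The difference $\ka-\ka'=\pm(\eps_h-\eps_{h^*})$ is not a weight of $\fl$, so $W$ does not contain $\cP_\ka$. Hence $\phi Z'$ is supported on $\VV\otimes\cP_\ka$, and it is a multiple of $\phi$. So is $\phi Z''$. It follows that
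\begin{equation}\label{four}
\gamma\in\big\{\,l+m,\ \ l-\tfrac d2b,\ \ m-\tfrac d2a,\ \ -\tfrac d2(a+b)\,\big\}\ .
\end{equation}

If $\square$ lies in a row $h\leq a$, then $\max(l,m)\leq\kappa_h<l+m$, so
\[\max(l,m)-\tfrac d2(a-1)\leq\gamma<l+m\ .\]
If $\square$ lies in a row $h^*$, then $b<h^*\leq a+b$ and $0\leq\kappa_{h^*}<\min(l,m)$, so
\[-\tfrac d2(a+b-1)\leq\gamma<\min(l,m)-\tfrac d2b\ .\]
Since $a\leq b$, both cases contradict \eqref{four}.
\end{proof}

\begin{theorem}\label{ideals}
For every $\bk$, the space $\Hom_\fl(I_R\otimes_\cP I_{R'},\cP_\bk)$ is spanned by the map $f\otimes g\mapsto\pr_\bk(fg)$. This map is nonzero if and only if $(a,l)$ and $(b,m)$ are compatible boxes of $\bk$.
\end{theorem}

\begin{proof}
The form $\varpi$ is nonzero on $E_{R+R'}$, since $\Delta_R\Delta_{R'}=\Delta_{R+R'}$. By Lemma \ref{onto}, if $\varpi$ is nonzero on $E_\ka$, it is nonzero on $E_{\ka'}$ for every neighbour $\ka'$. As $\cK$ is connected, $\varpi$ is nonzero on every $E_\ka$ with $\ka\in\cK$. These spaces are lines by Lemma \ref{lowest}.

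The module $T$ is generated by $T_0$. By Lemma \ref{square}, $E_\bk$ is therefore the sum of the images of the lines $E_\ka$ with $\ka\in\cK$ and $\ka\subset\bk$. Neighbours have the same image, by Lemmas \ref{square} and \ref{onto}. Now apply Lemma \ref{connected}. If the two boxes are compatible boxes of $\bk$, then $E_\bk$ is a line on which $\varpi\neq0$. Otherwise $E_\bk=0$.
\end{proof}

In particular $\cP_R\cdot\cP_{R'}=\bigoplus_{\ka\in\cK}\cP_\ka$. This agrees with the conjectural Littlewood-Richardson description of the products $\cP_\bm\cdot\cP_\bn$ discussed in \cite{gh}.

\section{The classification}

\subsection{Dimension and basis}

Fix $\lambda,\mu\in\CC$ and a partition $\bk$. Put $p=o_\lambda(\bk)$, $q=o_\mu(\bk)$, and
\[\Sigma=\{(s,t)\in\mathbb N^2:\ \cP_\bk\subset I^\lambda_sI^\mu_t\}\ .\]
Let $\omega=\omega(\lambda,\mu;\bk)$ be the integer defined in the introduction.

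\begin{lemma}\label{stair}
One has $\omega\leq\min(p,q)$, and
\[\Sigma=\{(s,t):\ s\leq p,\ t\leq q,\ s+t\leq p+q-\omega\}\ .\]
\end{lemma}

\begin{proof}
The set $\Sigma$ lies in $[0,p]\times[0,q]$, contains $(p,0)$ and $(0,q)$, and is stable under decreasing either coordinate. For $1\leq s\leq p$ and $1\leq t\leq q$, Theorem \ref{ideals} says that $(s,t)\in\Sigma$ exactly when the $s$-th $\lambda$-critical box and the $t$-th $\mu$-critical box are compatible. So $\omega$ is the number of $s\leq p$ with $(s,q)\notin\Sigma$.

It is thus enough to prove that, inside $[0,p]\times[0,q]$, membership in $\Sigma$ depends only on $s+t$. By symmetry, we need only show that $(s,t)\in\Sigma$ with $s<p$ and $t>0$ implies $(s+1,t-1)\in\Sigma$. This is clear for $t=1$.

For $t\geq2$, let $(i,l)$ be the $(s+1)$-th $\lambda$-critical box and $(j,m)$ the $(t-1)$-th $\mu$-critical box. Both $(i,l)$ and $(j+\eta,m+\zeta)$ lie in $\bk$. Let $h\leq\min(i,j)$ and $h^*=i+j+1-h$. We check that $k_h+k_{h^*}\geq l+m$.
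\begin{itemize}
\item If $h>i-\eta$, then $h^*\leq j+\eta$, so $k_h\geq l$ and $k_{h^*}\geq m$.
\item If $l\leq\zeta$, then $k_h\geq m+\zeta\geq l+m$.
\item Otherwise $(i-\eta,l-\zeta)$ is the $s$-th $\lambda$-critical box and $h\leq i-\eta$. The inequality is then one of those expressing $(s,t)\in\Sigma$.\qedhere
\end{itemize}
\end{proof}

For $(s,t)\in\Sigma$ with $s+t=p+q-\omega$, let $B_{s,t}$ be the operator \eqref{Bpsi} with $\psi(f\otimes g)=\pr_\bk(fg)$.

\begin{theorem}\label{main}
Let $\lambda,\mu\in\CC$ and let $\bk$ be any partition. Then
\[\dim\cB(\lambda,\mu;\cP_\bk)=\omega(\lambda,\mu;\bk)+1\ ,\]
and the operators $B_{p-j,\,q-\omega+j}$, $0\leq j\leq\omega$, form a basis. The polynomial family $B^\bk$ vanishes at $(\lambda,\mu)$ to order exactly $\omega$, and
\begin{equation}\label{deriv}
\frac{1}{j!\,(\omega-j)!}\,\frac{\partial^\omega B^\bk_{\lambda,\mu}}{\partial\lambda^j\,\partial\mu^{\omega-j}}=(\lambda)'_\bk\,(\mu)'_\bk\,B_{p-j,\,q-\omega+j}\ .
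\end{equation}
In particular, the following are equivalent: the dimension is one; $B^\bk_{\lambda,\mu}\neq0$; every $\lambda$-critical box of $\bk$ is compatible with every $\mu$-critical box of $\bk$.
\end{theorem}

\begin{proof}
The module $J^\lambda_s\otimes_\cP J^\mu_t$ is the quotient of $I^\lambda_s\otimes_\cP I^\mu_t$ by the images of $I^\lambda_{s+1}\otimes_\cP I^\mu_t$ and $I^\lambda_s\otimes_\cP I^\mu_{t+1}$. Every equivariant map $I^\lambda_s\otimes_\cP I^\mu_t\to\cP_\bk$ is a multiple of $\pr_\bk(fg)$. This is Theorem \ref{ideals} if $s,t\geq1$, and it is obvious if $s=0$ or $t=0$.

This map is nonzero and descends to the quotient exactly when $(s,t)\in\Sigma$ while $(s+1,t)$ and $(s,t+1)$ are not in $\Sigma$. By Lemma \ref{stair}, these pairs are the $(p-j,q-\omega+j)$ with $0\leq j\leq\omega$. Proposition \ref{reduction} gives the first assertion.

Now evaluate \eqref{bracket} at $(\lambda+x,\mu+y)$. The term indexed by $(\bm,\bn)$ vanishes identically unless $(s,t)=(o_\lambda(\bm),o_\mu(\bn))$ lies in $\Sigma$. Its coefficient is
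\[(-1)^{|\bn|}\,x^{p-s}y^{q-t}\left(\frac{(\lambda)'_\bk(\mu)'_\bk}{(\lambda)'_\bm(\mu)'_\bn}+O(|x|+|y|)\right).\]
On $\Sigma$ we have $(p-s)+(q-t)\geq\omega$. So the Taylor expansion has no terms of degree less than $\omega$, and the terms of degree $\omega$ give \eqref{deriv}.
\end{proof}

A product $\cP_\bm\otimes\cP_\bn$ contains a character of $L$ only if $\bn$ is the complement of $\bm$ in some rectangle $(k^r)$, and the character is then $\cP_{(k^r)}$. So Theorem \ref{main} settles the scalar case completely.

\begin{corollary}\label{scalar}
There is a nonzero covariant bi-differential operator from $\pi_\lambda\otimes\pi_\mu$ to $\pi_\nu$ if and only if $\nu=\lambda+\mu+2k$ with $k\in\mathbb N$. In that case, if $(k^r)$ has no $\lambda$-critical box or no $\mu$-critical box, the space of such operators has dimension $1$. Otherwise let $(i,l)$ and $(j,m)$ be the lowest $\lambda$-critical and $\mu$-critical boxes of $(k^r)$. The dimension is then
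\[1+\max\left(0,\ \min\left(\left\lceil\frac{i+j-r}{\eta}\right\rceil,\ \left\lceil\frac{l+m-k}{\zeta}\right\rceil\right)\right).\]
\end{corollary}

\begin{proof}
By \eqref{compat}, two boxes $(i',l')$ and $(j,m)$ of $(k^r)$ are incompatible exactly when $i'+j>r$ and $l'+m>k$. It remains to count the boxes $(i',l')=(i-s\eta,l-s\zeta)$, $s\geq0$, with this property.
\end{proof}

For every $\bk$ we have $\omega\leq p\leq\lceil r/\eta\rceil$. Equality holds for $\bk=(k^r)$ with $k\geq r\zeta$ and $\lambda=\mu=\frac nr-k$, since the box $(r,k)$ is then critical. So the largest dimension is $r+1$ for even $d$ and $\lceil r/2\rceil+1$ for odd $d$.

The bracket of \cite{c2} has symbol
\[(\det x)^{\frac nr-\lambda}(\det y)^{\frac nr-\mu}\det(\partial_x-\partial_y)^k\Big((\det x)^{\lambda-\frac nr+k}(\det y)^{\mu-\frac nr+k}\Big)\ .\]
By the Cayley identity, its value at $y=0$ is $(-1)^{rk}(\mu)_{(k^r)}(\det x)^k$. The dimension being one for generic parameters, this bracket is a nonzero constant multiple of $B^{(k^r)}_{\lambda,\mu}$. Hence every scalar covariant operator is obtained by differentiating the Rodrigues formula of \cite{c2} in its parameters.

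\subsection{Other targets and further investigations}

Let $\mathcal E=\{\frac d2(i-1)-j:\ 1\leq i\leq r-1,\ j\in\mathbb N\}$.

\begin{theorem}\label{other}
There is an irreducible $W$, not isomorphic to any $\cP_\bk$, with $\cB(\lambda,\mu;W)\neq0$ if and only if both $\lambda$ and $\mu$ belong to $\mathcal E$.
\end{theorem}

\begin{proof}
Suppose $\lambda\notin\mathcal E$. A $\lambda$-critical box can then only lie in row $r$. So $J_0^\lambda$ is a quotient of $\cP$, and the only other possible nonzero module is $J_1^\lambda=\det^l\cdot\,\cP$. Hence $J^\lambda_s\otimes_\cP J^\mu_t$ is a quotient of $J_t^\mu$ or of $\det^l\otimes J^\mu_t$. Both are sums of modules $\cP_\bk$, and Proposition \ref{reduction} applies. The case $\mu\notin\mathcal E$ is symmetric.

Suppose $\lambda,\mu\in\mathcal E$. The first critical boxes define rectangles $R,R'$ with fewer than $r$ rows, and $T_0=\cP_R\otimes\cP_{R'}$ is the lowest piece of $J^\lambda_1\otimes_\cP J^\mu_1$. Every constituent of $T_0$ is therefore the target of a nonzero covariant operator. The set $\cK$ has at least two elements, so $T_0$ is reducible. Distinct partitions never differ by a weight of $\fl$. If all constituents of $T_0$ were of the form $\cP_\ka$, each of them would thus be stable under the action of $\fl$ on the first factor, and hence under $\fl\times\fl$. This is impossible, since $T_0$ is irreducible under $\fl\times\fl$.
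\end{proof}

When $(\lambda,\mu)\notin\mathcal E\times\mathcal E$, Theorems \ref{main} and \ref{other} therefore give all covariant bi-differential operators with any irreducible target. For $(\lambda,\mu)\in\mathcal E\times\mathcal E$ there are also operators with other targets, the simplest being $dF\wedge dG$ for $\lambda=\mu=0$. By Proposition \ref{reduction}, listing them amounts to decomposing the images of the modules $T'$ in $J_s^\lambda\otimes_\cP J_t^\mu$. This is not done here. It would be interesting to know whether they are all obtained by composing the operators of Theorem \ref{main} with linear covariant differential operators, as in the identity $dF\wedge dG=d(F\,dG)$.

\end{document}
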